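\documentclass[onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}
\title{Proof of the dual cascade and of an intermittency threshold\\ in a stochastic model of 2D turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Ditlevsen and Ravnb{\o}l found in simulations that a Markov chain of local triad interactions sustains both cascades of 2D turbulence. We prove that the dual cascade occurs in every stationary state of this model, taken in continuous time, with bounds that are uniform in the viscosity, the drag and the number of shells. We also determine when the cascades are intermittent. Let the enstrophy be $\sum_n k_n^\alpha E_n$. For $\alpha>2/3$ the inverse cascade obeys Kolmogorov scaling at every order. The direct cascade obeys Kraichnan scaling at every order if $\alpha>2$, and does so up to logarithms in the physical case $\alpha=2$. If $\alpha<2$ it is anomalous at every order but the one fixed by the flux, and its energy spectrum is strictly steeper than the dimensional law. No closure, scaling ansatz or weak-noise expansion is used.}

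\medskip

When a flow conserves both energy and enstrophy, the energy is expected to travel to large scales and the enstrophy to small scales \cite{kraichnan67}. Dimensional analysis gives a spectrum for each range, with a possible logarithmic correction in the enstrophy range \cite{kraichnan71}. It does not show that the fluxes exist, nor that they determine the statistics. In 3D turbulence intermittency changes the dimensional exponents \cite{frisch}, whereas the 2D inverse cascade appears to be self-similar \cite{paret,boffetta}. For the randomly forced 2D Navier--Stokes equations, the flux laws were derived rigorously in \cite{bedrossian} under hypotheses on the dissipation.

Shell models pose the same questions with one variable per octave. With the physical enstrophy the standard models fall into quasi-equilibrium \cite{aurell,mogensen}. An inverse cascade is seen numerically when the dimension of the second invariant is lowered \cite{gilbert}, and both cascades are seen when the chain of shells is replaced by a tree \cite{tuteri}. Ditlevsen and Ravnb{\o}l \cite{dr} kept the chain and let the triads exchange energy in random jumps. They observed both cascades and recovered the dimensional exponents from a scaling ansatz. The ansatz rests on the numerical finding that two third-order moments, whose difference carries the flux, differ by about two percent at all scales. The simulations in \cite{thesis} detected no intermittency.

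Benzi, Biferale and Sbragaglia \cite{benzi} gave numerical support to the conjecture that a cascade can be intermittent only if it runs toward faster motions. Mailybaev recently derived an intermittent forward cascade and a normal inverse cascade in stochastic shell models with one invariant, using a formal weak-noise expansion \cite{mail26a,mail26b}. An earlier rigorous example of intermittency gives up energy conservation \cite{mail21}. In the conservative jump model of \cite{zirilli} the third-order moment obeys a closed equation, and the other orders are studied numerically. Here we treat the model of \cite{dr}, where even the third-order moment does not close, and prove for it both the criterion of \cite{benzi} and its converse. To our knowledge this is the first proof of such a dichotomy in a nonlinear model with two conserved quantities.

The model has shells $n\in S=\{n_-,\dots,n_+\}$ with wave numbers $k_n=\lambda^n$, energies $E_n\ge0$ and enstrophies $Z_n=k_n^\alpha E_n$, where $\lambda>1$ and $\alpha>0$. We put $\mu=\lambda^{-\alpha}$, so the parameter $\epsilon$ of \cite{dr} is $1+\mu$. Units are chosen so that the pumped shell is $0\in S$ and the injection rate is $1$. A \emph{move} of amplitude $h$ at shell $n$ is
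\begin{equation}
(E_{n-1},E_n,E_{n+1})\to(E_{n-1},E_n,E_{n+1})+\theta h\,(1,\,-1-\mu,\,\mu),
\label{move}
\end{equation}
where $0<\theta\le1/(1+\mu)$ is fixed. It conserves energy and enstrophy. A \emph{split}, $h=E_n$, and a \emph{merger}, $h=-\tilde E_n$, each occur at rate $k_n\sqrt{E_n}/\theta$, with
\begin{equation}
\tilde E_n=\min\left\{\sqrt{E_{n-1}E_{n+1}},\ E_{n-1}/\theta,\ E_{n+1}/(\mu\theta)\right\}.
\label{cap}
\end{equation}
Outside $S$ we set $E_n=0$, and energy sent there is discarded. Between moves
\begin{equation}
\dot E_n=\delta_{n,0}-d_nE_n,\qquad d_n=\nu k_n^2+\nu_1k_n^{-2},\qquad \nu,\nu_1>0 .
\end{equation}
This is the chain of \cite{dr} in continuous time, $\theta$ being their ratio $dt/\delta\tau$. The last two entries in (\ref{cap}) are our addition. They act only when a merger would otherwise make an energy negative. The total energy is eventually bounded, and the rates and moves are continuous in the state. Stationary states therefore exist by the Krylov--Bogoliubov theorem, and they have bounded support. We write $\av{\cdot}$ for the average in any one of them.

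To state the results, let $G(n,m)=\min(1,\mu^{n-m})$ and $G_n=G(n,0)$. The Kolmogorov--Kraichnan spectrum, its turnover time and the compensated energy are
\begin{equation}
K_n=\left(\frac{G_n}{k_n}\right)^{2/3}=\begin{cases}k_n^{-2/3},&n\le0,\\ k_n^{-2(1+\alpha)/3},&n\ge0,\end{cases}
\qquad T_n=\frac{1}{k_n\sqrt{K_n}}=\frac{K_n}{G_n},\qquad e_n=\frac{E_n}{K_n}.
\end{equation}
The influence of the sinks on shell $n$ is measured by the explicit number
\begin{equation}
r_n=\sum_{m\in\mathbb Z}\mu^{\,{\rm dist}(m,I_n)}\min(1,d_mT_m),
\label{r}
\end{equation}
where $I_n$ is the interval between $0$ and $n$, and the minimum is read as $1$ for $m\notin S$. For fixed $n$, $r_n\to0$ as $\nu,\nu_1\to0$ and $n_\pm\to\pm\infty$ in any order. For $\alpha<8$ it is small whenever $1$ and $k_n$ lie well inside the usual range between $\max(k_{n_-},\nu_1^{3/8})$ and $\min(k_{n_+},\nu^{-3/(4+\alpha)})$.

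Throughout, $c$ and $C$ are positive constants that depend only on $\lambda,\alpha,\theta$ and the order of the moment. They do not depend on $n$, $S$, $\nu$, $\nu_1$ or the stationary state. We write $x\asymp y$ for $cy\le x\le Cy$.

The first result is the dual cascade. The mean net transfer of triad $n$ is $J_n=k_n\av{\sqrt{E_n}\,(E_n-\tilde E_n)}$. \emph{For every $\alpha>0$ and every $n\in S$,}
\begin{equation}
\av{e_n^{3/2}}\le C,\qquad 1-Cr_n\le(1-\mu)\frac{J_n}{G_n}\le1 .
\label{A}
\end{equation}
By (\ref{move}), the mean fluxes of energy and enstrophy into the shells above $n$ are $\Pi_n=\mu J_n-J_{n+1}$ and $\Pi^Z_n=k_n^\alpha(J_n-J_{n+1})$. Hence
\begin{equation}
(\Pi_n,\Pi_n^Z)=\begin{cases}(-1,0)+O(r_n),&n<0,\\ (0,1)+O(r_n),&n\ge0.\end{cases}
\end{equation}
We call a shell \emph{inertial} if $Cr_n\le1/2$ in (\ref{A}). Since $\av{e_n^{3/2}}\ge J_n/G_n$, an inertial shell satisfies
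\begin{equation}
1/2\le\av{e_n^{3/2}}\le C .
\label{third}
\end{equation}
In particular $J_n\ge c\,k_n\av{E_n^{3/2}}$, which establishes the uniform gap observed in \cite{dr}.

The second result is normal scaling. \emph{For every $p>0$ and every inertial shell,}
\begin{equation}
\av{E_n^p}\asymp K_n^p\qquad\text{if } n\le0,\ \alpha>2/3,\quad\text{or if } n\ge0,\ \alpha>2,
\label{B1}
\end{equation}
\emph{and in the case $n\ge0$, $\alpha=2$,}
\begin{equation}
c\min\{1,(1+n)^{p-3/2}\}\le\av{e_n^p}\le C\max\{1,(1+n)^{p-3/2}\}.
\label{B2}
\end{equation}
For $\alpha=2$ the spectral density $\av{E_n}/k_n$ is thus of order $k^{-5/3}$ in the energy range. In the enstrophy range it lies between constant multiples of $k^{-3}(\log k)^{-1/2}$ and $k^{-3}$.

The third result is anomalous scaling. \emph{If $0<\alpha<2$, then for every positive $p\ne3/2$ there is $\chi_p>0$, depending only on $p,\lambda,\alpha,\theta$, such that every inertial shell $n>0$ satisfies}
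\begin{equation}
\av{e_n^p}\le C\,(k_n^{-1}+r_n)^{\chi_p}\quad(p<3/2),\qquad
\av{e_n^p}\ge c\,(k_n^{-1}+r_n)^{-\chi_p}\quad(p>3/2).
\label{C}
\end{equation}
As the sinks recede, these moments therefore depart from dimensional scaling by at least a power of $k_n$. Table~\ref{tab} collects the cases.

\begin{table}[ht]
\begin{tabular}{|l|c|c|l|}
\hline
Cascade & $T_n$ & Along the cascade $T_n$ & Scaling of $\av{E_n^p}$\\
\hline
Energy, $\alpha>2/3$ & $k_n^{-2/3}$ & grows & normal for all $p$\\
Enstrophy, $\alpha>2$ & $k_n^{(\alpha-2)/3}$ & grows & normal for all $p$\\
Enstrophy, $\alpha=2$ & $1$ & is constant & normal up to logarithms\\
Enstrophy, $\alpha<2$ & $k_n^{(\alpha-2)/3}$ & shrinks & anomalous for all $p\neq3/2$\\
\hline
\end{tabular}
\caption{Turnover times and proved scaling behavior of the moments of order $p>0$.}
\label{tab}
\end{table}

All three proofs use an analog of the second-order structure function,
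\begin{equation}
\Phi_n=\sum_mG(n,m)E_m=\sum_{m\ge n}E_m+k_n^{-\alpha}\sum_{m<n}Z_m,\qquad n\in\mathbb Z .
\end{equation}
It satisfies $E_n\le\Phi_n$ and $\mu\Phi_n\le\Phi_{n+1}\le\Phi_n$. On a triad centered at $j\ne n$ the weight $G(n,m)$ is proportional either to $1$ or to $k_m^\alpha$, so moves at $j$ leave $\Phi_n$ unchanged. A move at $n$ changes it by $-(1-\mu)\theta h$. Let $\cL$ be the generator of the process, and let $\cL_0$ be the contribution of the moves (\ref{move}) before anything is discarded. Then
\begin{equation}
\cL_0\Phi_n=-(1-\mu)\,k_n\sqrt{E_n}\,(E_n-\tilde E_n).
\label{KH}
\end{equation}
The identity $\av{\cL F}=0$ will be applied to locally Lipschitz functions $F$, with one-sided derivatives along the motion between moves.

The difficulty is that, when the cap in (\ref{cap}) is inactive, (\ref{KH}) vanishes on every exact power law. The flux alone therefore gives no upper bound on the amplitude. However, a random jump destroys a power law, and we add a correction that records this. The device is in the spirit of hypocoercivity \cite{villani}.

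Fix exponents $u>0$ and $v<\min(u,\alpha)$, a center $j\in\mathbb Z$ and a normalization $\bar\rho>0$. For $a>0$ define
\begin{equation}
\rho_n=\bar\rho\,\big(k_{n-j}^{-au}+k_{n-j}^{-av}\big)^{-1/a}.
\end{equation}
The slope of $\log\rho_n$ lies between $v\log\lambda$ and $u\log\lambda$, and its second derivative is at least $-a(u-v)^2(\log\lambda)^2/4$. Thus
\begin{equation}
\lambda^v\le\rho_{n+1}/\rho_n\le\lambda^u,\qquad \rho_n^2\le(1+\delta)\rho_{n-1}\rho_{n+1},
\label{rho}
\end{equation}
where $\delta\to0$ as $a\to0$. With sums over all integers, put
\begin{equation}
y_n=(\rho_nk_n)^{1/3}\sqrt{E_n},\qquad \cA=\sum_ny_n^3,\qquad \cD=\sum_n(y_n+y_{n+1})(y_n-y_{n+1})^2 .
\end{equation}
The identity $x^3+y^3+z^3-3xyz=\frac12(x+y+z)[(x-y)^2+(y-z)^2+(z-x)^2]$ gives $\sum_ny_{n-1}y_ny_{n+1}\le\cA-\cD/3$. By (\ref{cap}) and (\ref{rho}),
\begin{equation}
\sum_n\rho_nk_n\sqrt{E_n}\,\tilde E_n\le(1+\delta)(\cA-\cD/3),
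\quad\text{so that}\quad
\cL_0\sum_n\rho_n\Phi_n\le(1-\mu)(\delta\cA-\cD/3).
\label{amgm}
\end{equation}
The series $\sum_n\rho_n\Phi_n$ converges because $u>0$ and $v<\alpha$.

The correction is
\begin{equation}
\Psi=\sum_n\rho_n|\ell_n|,\qquad
\ell_n=E_n-\left(\frac{\rho_{n+1}k_{n+1}}{\rho_nk_n}\right)^{2/3}E_{n+1}=\frac{y_n^2-y_{n+1}^2}{(\rho_nk_n)^{2/3}} .
\end{equation}
A split at $n$ lowers $\ell_n$ by at least $\theta E_n$, so the increment of $|\ell_n|$ is at least $\theta E_n-2|\ell_n|$. For any other move the increment is at least $-|\ell_n|$, and only moves at $n-1,\dots,n+2$ affect $\ell_n$. Therefore
\begin{equation}
\cL_0|\ell_n|\ge k_nE_n^{3/2}-\frac3\theta\,|\ell_n|\sum_{i=-1}^{2}k_{n+i}\sqrt{E_{n+i}} .
\end{equation}
We multiply by $\rho_n$ and sum. The Cauchy--Schwarz and H\"older inequalities give $\sum_n|y_n^2-y_{n+1}^2|\,y_{n+i}\le(2\cA\cD)^{1/2}$, whence
\begin{equation}
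\cL_0\Psi\ge\cA-C(\cA\cD)^{1/2}\ge\cA/2-C_1\cD .
\label{psi}
\end{equation}
Also $|\partial\Psi/\partial E_m|\le C_2\rho_m$. Only the first part of (\ref{rho}) enters $C_1$ and $C_2$, so they are independent of $a$, $j$ and $\bar\rho$.

We now choose $\sigma>0$ such that
\begin{equation}
\sigma C_1\le(1-\mu)/3,\qquad \sigma C_2\le(1-\mu)\lambda^{-u}/2,
\label{sigma}
\end{equation}
and then choose $a$ so small that $\delta\le\sigma/4$. With $a$ fixed, $\rho_n\asymp\bar\rho\min(k_{n-j}^u,k_{n-j}^v)$. By (\ref{amgm}) and (\ref{psi}), the function $X=\sum_n\rho_n\Phi_n-\sigma\Psi$ satisfies, in every state,
\begin{equation}
\cL_0X\le-\frac\sigma4\,\cA .
\label{drift}
\end{equation}
Let $\Delta X$ denote its increment in a move of amplitude $h$ at $n$. The bound on $\partial\Psi/\partial E_m$ and the first part of (\ref{amgm}) give
\begin{equation}
|\Delta X|\le C\rho_n|h|,\qquad \sum_{\rm moves}({\rm rate})\,|\Delta X|\le C\cA .
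\label{jumps}
\end{equation}

To prove (\ref{A}), take $u=-v=2\alpha$ and $\bar\rho=1$, and write $X_j$ and $\cA_j$ for the functions centered at $j$. Then $\rho_n\asymp\mu^{2|n-j|}$, so $\rho_m\le\sum_n\rho_nG(n,m)\asymp G(j,m)$. In view of (\ref{sigma}),
\begin{equation}
\partial X_j/\partial E_m\asymp G(j,m),\qquad X_j\asymp\Phi_j,\qquad \cA_j\ge c\,k_jE_j^{3/2}.
\label{mono}
\end{equation}
Damping and discarding can thus only lower $X_j$, and the pump raises it at a rate of at most $CG_j$. Hence
\begin{equation}
\cL X_j\le-c\,k_jE_j^{3/2}+CG_j ,
\label{lyap}
\end{equation}
and the last term is absent in a chain without a pump. Averaging (\ref{lyap}) gives the first part of (\ref{A}).

For the second part, let $\varepsilon_m$ be the mean rate at which energy is lost from shell $m$, by damping if $m\in S$ and by discarding otherwise. The budgets $\sum\varepsilon_m=\sum k_m^\alpha\varepsilon_m=1$ give $\varepsilon_m\le G_m$. For $m\in S$, Jensen's inequality and the bound just proved give $\varepsilon_m\le Cd_mK_m=Cd_mT_mG_m$. Since $G(n,m)G_m=G_n\mu^{{\rm dist}(m,I_n)}$, the identity $\av{\cL\Phi_n}=0$ yields
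\begin{equation}
0\le G_n-(1-\mu)J_n=\sum_mG(n,m)\varepsilon_m\le Cr_nG_n .
\label{loss}
\end{equation}
This completes the proof of (\ref{A}).

The randomness is essential for this result. In the deterministic equation obtained as $\theta\to0$, one has $J_n/G_n=e_n^{3/2}(1-\sqrt{e_{n-1}e_{n+1}}/e_n)$ for $n\neq0$. If $J_n\ge cG_n$ and $e_n\le C$, then $\log e_n$ is bounded while its second difference stays below a negative constant. That is possible only over a bounded number of shells.

We turn to normal scaling. A high power of $X_j$ need not inherit the negative drift, because its jumps are too large. We therefore use a geometric mean over $W$ shells, of which a single move changes only a few appreciably. For $q\ge0$ let
\begin{equation}
V=\prod_{j=n}^{n+W-1}X_j^{(q+1)/W}.
\end{equation}
A move at $m$ has $|h|\le\mu^{-1/2}\Phi_m$, and $\Phi_m\le\mu^{-|m-j|}\Phi_j$. By (\ref{jumps}) and (\ref{mono}), $|\Delta X_j|/X_j\le C\mu^{|m-j|}$. The sum of these ratios over $j$ is therefore at most a constant $C_3$ that does not depend on $W$.

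Put $\xi=(q+1)W^{-1}\sum_j\Delta X_j/X_j$. For large $W$ we have $|\xi|\le C_3(q+1)/W\le1$, and so $\Delta V/V\le \exp(\xi)-1\le\xi+\xi^2$. Summing over the moves with (\ref{drift}) and (\ref{jumps}) gives
\begin{equation}
\cL_0V\le\frac{q+1}{W}\,V\sum_{j=n}^{n+W-1}\frac{\cA_j}{X_j}\left(-\frac\sigma4+\frac{C\,C_3(q+1)}{W}\right).
\end{equation}
Fix $W$, depending on $q$, so that the bracket is at most $-\sigma/8$. Then $X_j\asymp\Phi_n$ throughout the window and $V\asymp\Phi_n^{q+1}$. The sinks lower $V$, and the pump contributes at most $CG_n\Phi_n^q$. From $\av{\cL V}=0$ we obtain
\begin{equation}
\av{\Phi_n^q\,e_n^{3/2}}\le C\av{\Phi_n^q}\qquad\text{for all }q\ge0 .
\label{weighted}
\end{equation}

Write $\|x\|_p=\av{x^p}^{1/p}$. Because $E_n\le\Phi_n$, (\ref{weighted}) implies for $p\ge3/2$ that
\begin{equation}
\|E_n\|_p^p\le CK_n^{3/2}\av{\Phi_n^{p-3/2}}\le CK_n^{3/2}\|\Phi_n\|_p^{p-3/2}.
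\label{boot}
\end{equation}
Take $\gamma=2/3$ if $\alpha>2/3$, or $\gamma=2(1+\alpha)/3$ if $\alpha>2$. For either choice $0<\gamma<\alpha$, and $K_n\le k_n^{-\gamma}$ for all $n$. Let $Q=\max_{n\in S}k_n^\gamma\|E_n\|_p$, which is finite. Minkowski's inequality gives
\begin{equation}
\|\Phi_n\|_p\le Q\sum_mG(n,m)k_m^{-\gamma}\le CQk_n^{-\gamma}.
\label{mink}
\end{equation}
Inserting this in (\ref{boot}) we find $Q^p\le CQ^{p-3/2}$, that is, $Q\le C$. This proves the upper bounds in (\ref{B1}) for $p\ge3/2$.

For $\alpha=2$ put $H_n=k_n^2\Phi_n$. This sequence is nondecreasing, since $H_n-H_{n-1}=(1-\mu)\sum_{j\ge n}\mu^{j-n}Z_j$. For $j\ge0$ we have $Z_j=e_j\le1+e_j^{3/2}$. Hence (\ref{weighted}) gives, for integers $q,n\ge1$,
\begin{equation}
\av{H_n^q}-\av{H_{n-1}^q}\le q\sum_{j\ge n}\mu^{j-n}\av{H_j^{q-1}Z_j}\le C\sum_{j\ge n}\mu^{j-n}\av{H_j^{q-1}}.
\end{equation}
The moments of $H_0$ are bounded, by (\ref{mink}) with $\gamma=2/3$. Induction on $q$ then gives $\av{H_n^q}\le C(1+n)^q$, and Jensen's inequality extends this to real $q\ge0$. The first inequality in (\ref{boot}) now yields $\av{e_n^p}\le C(1+n)^{p-3/2}$ for $p\ge3/2$.

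The remaining bounds in (\ref{B1}) and (\ref{B2}) follow from (\ref{third}). Jensen's inequality gives the lower bounds for $p>3/2$ and the upper bounds for $p<3/2$. The lower bounds for $p<3/2$ come from $\av{e_n^{3/2}}^2\le\av{e_n^p}\av{e_n^{3-p}}$.

It remains to prove anomalous scaling, so from now on $\alpha<2$. Put $\beta=1-\alpha/2$ and $\kappa_n=k_n^\beta$. A move at $n$ has rate $\kappa_n\sqrt{Z_n}/\theta$, and $\kappa_n$ increases with $n$. The idea is that a triad stays idle for many turnover times with positive probability. The faster shells behind it then run dry, so the flux is uneven on every time scale.

We first show that enstrophy is lost within a turnover time. Let $R_m=\sum_{i\ge m}Z_i$, and let $\Lambda(t)$ be the total enstrophy lost during $(0,t]$. We claim that there is a constant $s\in(1/2,1)$ such that, from any initial state,
\begin{equation}
\Ex\,\Lambda(t)^s\ge c\,R_m(0)^s\qquad\text{whenever}\quad t\,\kappa_m\sqrt{R_m(0)}\ge C .
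\label{flush}
\end{equation}
The proof is a stochastic version of the blow-up arguments used for dyadic models \cite{cheskidov}.

Build $X$ with center $m$, $u=\alpha+3\beta$ and $v=\alpha-\beta/2$. Choose $\bar\rho$ so that the numbers $\omega_j=\rho_jk_j^{-\alpha}$ sum to one. With $x_j=\kappa_j/\kappa_m$ we have $\omega_j\asymp\min(x_j^3,x_j^{-1/2})$ and $\cA=\sum_j\omega_j\kappa_jZ_j^{3/2}$. Define
\begin{equation}
Y=\sum_iZ_i-X=\sum_iw_iZ_i+\sigma\Psi,\qquad w_i=\sum_{j<i}\omega_j(1-\mu^{i-j})\asymp\min(x_i^3,1).
\end{equation}
Since $(1-\mu)\lambda^{-u}\omega_i\le w_i\le1$, (\ref{sigma}) shows that $\partial Y/\partial Z_i$ lies between $w_i/2$ and $3w_i/2$. Thus $Y\asymp\sum w_iZ_i\ge cR_m$. Moreover $\Xi=Y+2\Lambda$ is never lowered by pumping, damping or discarding.

H\"older's inequality and $\sum_iw_i^3/(\omega_i\kappa_i)^2\le C\kappa_m^{-2}\sum_i\min(x_i,1/x_i)\le C\kappa_m^{-2}$ give
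\begin{equation}
\cA\ge c\,\kappa_mY^{3/2}.
\label{holder}
\end{equation}
Moves conserve enstrophy, so $\Delta Y=-\Delta X$. For a move at $i$, (\ref{jumps}) gives $|\Delta Y|\le C\omega_i(Z_{i-1}+Z_i+Z_{i+1})\le CY$. We apply the inequality $(1+z)^s\ge1+sz-(1-s)z^2$, valid for $z\ge-1$, with $z=\Delta Y/\Xi$. By (\ref{drift}), (\ref{jumps}) and (\ref{holder}),
\begin{equation}
\cL_0\,\Xi^s\ge\Xi^{s-1}\cA\,[s\sigma/4-C(1-s)]\ge c\,\kappa_m\Xi^{s-1}Y^{3/2},
\end{equation}
once $s$ is fixed close enough to $1$.

Because $Y\le\Xi$, we have $\Xi^{s-1}Y^{3/2}\ge(\Xi^{s-1}Y)^{1+1/(2s)}$. Also $\Xi^{s-1}Y\ge\Xi^s-(2\Lambda)^s$. Let $f(t)=\Ex\,\Xi(t)^s$, and suppose that $\Ex(2\Lambda(t))^s\le f(0)/2$. Jensen's inequality then gives
\begin{equation}
f(t')\ge f(0)+c\,\kappa_m\int_0^{t'}f^{1+1/(2s)}\,dt''\qquad(t'\le t).
\end{equation}
This forces $f$ to diverge by the time $C/(\kappa_m\sqrt{Y(0)})$. But $f$ is finite, since only the pump adds enstrophy. For $t$ beyond that time we must therefore have $\Ex(2\Lambda(t))^s>Y(0)^s/2$, which proves (\ref{flush}).

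Next we fix $n>0$ and consider the stationary process. Let $B(I)$ be the integral of $e_n^{3/2}$ over a time interval $I$, plus the enstrophy lost during $I$ from the shells $i\ge n$. Define
\begin{equation}
b_i=\tau^{-1}B\big(((i-1)\tau,i\tau]\big),\qquad F(\tau)=\av{b_0^s}.
\end{equation}
By (\ref{A}) and the enstrophy budget, $\av{b_0}\le C$. Concavity then gives
\begin{equation}
\av{e_n^{3s/2}}\le F(\tau)\le C\qquad\text{for all }\tau>0 .
\label{F}
\end{equation}
We shall show that $F$ gains a fixed factor each time $\tau$ is multiplied by a fixed number. Fractional moments are used in a similar way for multiplicative cascades \cite{kahane}, where the independence of the steps is part of the definition. No such independence is assumed here.

For an integer $L$ to be chosen, let
\begin{equation}
\Gamma=\Big(\frac1{L+2}\sum_{i=0}^{L+1}b_i\Big)^s-\frac1{L+2}\sum_{i=0}^{L+1}b_i^s\ge0,
\qquad \av\Gamma=F((L+2)\tau)-F(\tau).
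\end{equation}
Strict concavity, homogeneity and compactness give a constant $C_L$ such that
\begin{equation}
\max_ib_i\ge2\min_ib_i\quad\Longrightarrow\quad(\max_ib_i)^s\le C_L\Gamma .
\label{gap}
\end{equation}
Let $\tau b'$ be the enstrophy lost during $(0,(L+1)\tau]$ from the shells $i<n$. By (\ref{loss}), $\av{b'}\le C(L+1)r_n$.

Suppose that $\kappa_n^{-1/3}\le\tau\le\kappa_n^{-1/6}$. We condition on the history up to time $0$, which determines $b_0$, and claim that
\begin{equation}
\Ex\,[\,\Gamma+b'^s\mid\text{history}\,]\ge c\,b_0^s\qquad\text{if}\quad\kappa_n^{-1/2}\le b_0\le\kappa_n^{1/2}.
\label{claim}
\end{equation}
Let $m$ be the largest integer with $\kappa_m\le\tau^{-3/2}b_0^{-1/2}$. The right side lies between $1$ and $\kappa_n^{3/4}$, so $0\le m<n$. Let $\zeta$ be the first time $t\ge0$ at which $R_m\ge Mb_0\tau$, where $M$ is a constant to be chosen before $L$. There are two events on which the flux is uneven.

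The first event is $\zeta\le L\tau$, which means that enstrophy has piled up. We have $\tau\kappa_m\sqrt{R_m(\zeta)}\ge\lambda^{-\beta}\sqrt M$, so for large $M$ the bound (\ref{flush}) applies to the interval $(\zeta,\zeta+\tau]$. The enstrophy lost in that interval is at most $\tau(2\max_ib_i+b')$. By (\ref{gap}), $(2\max_ib_i)^s\le4b_0^s+2C_L\Gamma$. The strong Markov property therefore gives
\begin{equation}
cM^sb_0^s\le4b_0^s+\Ex\,[\,2C_L\Gamma+b'^s\mid\text{history up to }\zeta\,],
\end{equation}
with the constant $c$ of (\ref{flush}). We fix $M$ so large that also $cM^s\ge5$. The conditional expectation is then at least $b_0^s$.

The second event is that $\zeta>L\tau$ and $b_i\le b_0/2$ for some $1\le i\le L$, which means that the flux has dried up. On it $C_L\Gamma\ge b_0^s$, directly from (\ref{gap}). To prove (\ref{claim}) it now suffices to bound from below the conditional probability of the union $U$ of the two events. Note that $U$ is determined by the path up to time $\min(\zeta,L\tau)$.

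Consider a modified process in which three moves are suppressed after time $0$: the split at $m$, the merger at $m$ and the merger at $m+1$. The shells $m+1,\dots,n_+$ then evolve exactly as a shorter chain of the same model, without a pump. Its initial enstrophy is at most $R_m(0)$, so it cannot lose more than that. Applying (\ref{lyap}) to this chain with $j=n$, and multiplying by $k_n^\alpha$, shows that $\int_0^\infty e_n^{3/2}dt$ has mean at most $CR_m(0)$.

If $\zeta=0$, then $U$ is certain. Otherwise $R_m(0)<Mb_0\tau$, and $\sum_{i\ge1}b_i$ has mean at most $C_4Mb_0$ in the modified process. We fix $L\ge4C_4M$. By Markov's inequality, some $b_i$ with $1\le i\le L$ is at most $b_0/2$ with probability at least $1/2$. Thus $U$ has probability at least $1/2$ in the modified process.

Before time $\zeta$ the three suppressed moves have total rate at most $C\kappa_m\sqrt{Mb_0\tau}\le C\sqrt M/\tau$. The true process follows a modified path with a weight equal to the exponential of minus the time integral of this rate. Hence $U$ has true conditional probability at least $\frac12\exp(-CL\sqrt M)$, and (\ref{claim}) is proved.

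The values of $b_0$ excluded in (\ref{claim}) contribute at most $\kappa_n^{-s/2}+\av{b_0}\kappa_n^{-(1-s)/2}$ to $F(\tau)$. Averaging (\ref{claim}) therefore gives
\begin{equation}
F((L+2)\tau)\ge(1+c)F(\tau)-C\big(\kappa_n^{-(1-s)/2}+r_n^s\big),\qquad \kappa_n^{-1/3}\le\tau\le\kappa_n^{-1/6}.
\end{equation}
Starting from $\tau=\kappa_n^{-1/3}$, this can be iterated $N\ge\log\kappa_n/(6\log(L+2))$ times. With (\ref{F}) we arrive at
\begin{equation}
\av{e_n^{3s/2}}\le C(1+c)^{-N}+C\big(\kappa_n^{-(1-s)/2}+r_n^s\big)\le C\,(k_n^{-1}+r_n)^{\chi}
\label{decay}
\end{equation}
for a constant $\chi>0$. Finally, $\log\av{e_n^p}$ is convex in $p$. It vanishes at $p=0$ and, by (\ref{third}), is bounded above and below at $p=3/2$. Interpolating with (\ref{decay}) gives (\ref{C}) for $p<3/2$. For $p>3/2$ we interpolate the order $3/2$ between $3s/2$ and $p$. This completes the proof of (\ref{C}).

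To summarize, local triad interactions are provably sufficient for a dual cascade, as proposed in \cite{dr}. The dimensional spectra reported there are confirmed for the inverse cascade, for the direct cascade at $\alpha=3$, and up to a logarithm at $\alpha=2$. At $\alpha=1$ the direct spectrum is asymptotically steeper than $k_n^{-4/3}$. The correction may be very small, which would explain why the simulations did not show it. The ordering of the turnover times does not prevent either cascade, but it decides which of them is intermittent. In particular, a cascade toward small scales has normal scaling when those scales are the slow ones. We have not determined the values of the anomalous exponents, whether a logarithm is actually present at $\alpha=2$, or the scaling of the other moments in the energy range for $\alpha\le2/3$.

\begin{thebibliography}{99}
\bibitem{kraichnan67} R. H. Kraichnan, Phys. Fluids {\bf 10}, 1417 (1967).
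\bibitem{kraichnan71} R. H. Kraichnan, J. Fluid Mech. {\bf 47}, 525 (1971).
\bibitem{frisch} U. Frisch, \emph{Turbulence: The Legacy of A. N. Kolmogorov} (Cambridge University Press, 1995).
\bibitem{paret} J. Paret and P. Tabeling, Phys. Fluids {\bf 10}, 3126 (1998).
\bibitem{boffetta} G. Boffetta, A. Celani and M. Vergassola, Phys. Rev. E {\bf 61}, R29 (2000).
\bibitem{bedrossian} J. Bedrossian, M. Coti Zelati, S. Punshon-Smith and F. Weber, \emph{Sufficient conditions for dual cascade flux laws in the stochastic 2d Navier--Stokes equations}, arXiv:1905.03299.
\bibitem{aurell} E. Aurell \emph{et al.}, Phys. Rev. E {\bf 50}, 4705 (1994).
\bibitem{mogensen} P. D. Ditlevsen and I. A. Mogensen, Phys. Rev. E {\bf 53}, 4785 (1996).
\bibitem{gilbert} T. Gilbert, V. S. L'vov, A. Pomyalov and I. Procaccia, Phys. Rev. Lett. {\bf 89}, 074501 (2002).
\bibitem{tuteri} F. Tuteri, S. Chibbaro and A. Alexakis, \emph{Multi-branch shell models of two-dimensional turbulence exhibit dual energy-enstrophy cascades}, arXiv:2603.11892.
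\bibitem{dr} P. D. Ditlevsen and J. Ravnb{\o}l, \emph{A stochastic model of cascades in 2D turbulence}, arXiv:1201.0102; P. D. Ditlevsen, Phys. Fluids {\bf 24}, 105109 (2012).
\bibitem{thesis} J. Ravnb{\o}l, \emph{Stochastic cascade models of two and three dimensional turbulence}, Master's thesis, University of Copenhagen (2010).
\bibitem{benzi} R. Benzi, L. Biferale and M. Sbragaglia, Phys. Rev. E {\bf 71}, 065302 (2005).
\bibitem{mail26a} A. A. Mailybaev, \emph{First-principles perturbative theory of anomalous scaling in a stochastic shell model of turbulence}, arXiv:2608.25167.
\bibitem{mail26b} A. A. Mailybaev, \emph{Why is the forward cascade intermittent but the inverse cascade not?}, arXiv:2611.37306.
\bibitem{mail21} A. A. Mailybaev, \emph{Solvable intermittent shell model of turbulence}, arXiv:2103.14732.
\bibitem{zirilli} G. F. Zirilli, P. Garg, B. Magacho, P. Dragoni, M. Chatelain and J. Bec, \emph{Intermittency and spontaneous stochasticity in a minimal dynamical model of the turbulent cascade}, arXiv:2612.33149.
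\bibitem{villani} C. Villani, \emph{Hypocoercivity}, Mem. Amer. Math. Soc. {\bf 202}, no. 950 (2009).
\bibitem{cheskidov} A. Cheskidov, Trans. Amer. Math. Soc. {\bf 360}, 5101 (2008).
\bibitem{kahane} J.-P. Kahane and J. Peyri\`ere, Adv. Math. {\bf 22}, 131 (1976).
\end{thebibliography}

\end{document}
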